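\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{asmps}[thm]{Assumptions}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Self-adjointness for general-relativistic hydrogen]
{On the self-adjointness problem for general-relativistic hydrogenic ions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of a result of Kiessling, Tahvildar-Zadeh, and Toprak:
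on the static spacetime of a point nucleus with negative bare mass, the Dirac Hamiltonian
of a test electron has uncountably many self-adjoint extensions, except when an anomalous
magnetic moment couples the electron to a sufficiently singular electric field.
The failure of essential self-adjointness is read off from one explicit spinor, which has
nonzero probability flux at the nucleus.
Its restoration follows from one scalar differential inequality.
Neither Weyl's limit point/limit circle theory nor asymptotic integration is used.
The same argument gives an exact criterion at the critical magnetic moment, where the original
statement needs a mild remainder condition that holds on the electrovacuum spacetimes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of Affairs}

Gravity accounts for less than one part in $10^{39}$ of the attraction between an electron and
a proton, and one might expect it to have no bearing on whether Dirac's Hamiltonian for hydrogen
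is well defined.
In flat spacetime, with a point nucleus of charge $Ze$, that operator is essentially self-adjoint
for $Z\leq 118$ \cite{Thaller}.
It is so for every $Z$ once the electron has an anomalous magnetic moment $\mu_a\neq 0$
\cite{Beh,GST}.

Cohen and Powers \cite{CP} showed that the expectation is wrong.
On the Reissner--Weyl--Nordstr\"om (RWN) spacetime of a nucleus, whose bare mass is $-\infty$,
the Hamiltonian with $\mu_a=0$ is never essentially self-adjoint.
Belgiorno, Martellini, and Baldicchi \cite{BMB} found that essential self-adjointness returns
precisely when $|\mu_a|\geq\frac32\sqrt{G}\hbar/c$; the resulting eigenvalues are classified in
\cite{KKLT}.
For spacetimes of nonlinear electrostatics with zero bare mass \cite{TZ}, Balasubramanian
\cite{Moulik} proved that no anomalous moment is needed.

Kiessling, Tahvildar-Zadeh, and Toprak \cite{KTT} treated the range between these cases.
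Their main conclusion consists of Theorems 3.6 and 3.23 of \cite{KTT}.
Suppose that near the nucleus the mass function is negative and of order $r^{-\alpha}$, with
$\alpha\geq0$, and that the electric field is of order $r^{-1-\beta}$, with $\beta\leq1$.
If $\mu_a=0$, or if $\beta<\frac{1+\alpha}{2}$, then every radial Dirac operator has uncountably
many self-adjoint extensions.
If $\mu_a\neq0$ and $\beta>\frac{1+\alpha}{2}$, it has only one.
At $\beta=\frac{1+\alpha}{2}$ there is a threshold for $|\mu_a|$.

\subsection{The known proofs}

For $\mu_a=0$ the proof in \cite{KTT}, which follows \cite{CP} and is used again in \cite{KTTbh},
passes to a tortoise coordinate, derives integral equations for all elements of the adjoint
domain, and classifies the boundary conditions.
The quickest alternative known to us quotes three results on Dirac systems \cite{Wei}:
an endpoint near which the coefficients are integrable is in the limit circle case, infinity is in
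the limit point case, and Weyl's alternative converts this information into deficiency indices.
Essential self-adjointness for $\mu_a\neq0$ is obtained in \cite{BMB,KTT} from Weyl's alternative
and the asymptotics of solutions at the singular endpoint; see \cite{AKS} for asymptotic
integration in the flat case.
In \cite{KTT} the critical and the supercritical $\beta$ require separate expansions.

Each of these routes determines the behavior of solutions, or of the whole adjoint domain, at the
nucleus.
That is more than the question requires.

\subsection{This Paper}

We ask only whether some spinor in the adjoint domain has nonzero flux at $r=0$.
In the cases with many extensions we write one down in closed form, see \eqref{eq:h}.
It need not solve the Dirac equation, so no estimate on solutions is involved.
In the other cases we show that a deficiency vector, which necessarily has nonzero flux, is too
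large to be square integrable.
One inequality does this for the critical and the supercritical $\beta$ together.
Beyond calculus, the two proofs use only von Neumann's theorem on real symmetric operators.
The spectral theorems of \cite{KTT} are a separate matter and are not reproved here.

Several ingredients are old.
Lemma~\ref{lem:flux} is Green's formula, combined with the usual reason why Dirac systems need no
boundary condition at infinity \cite{Wei}.
The factors $e^{\mp W}$ in \eqref{eq:h} are the integrating factors of \cite{KTT}.
The phase $e^{i\Theta}$ comes from the familiar gauge transformation that removes an electric
potential in one dimension, cf.\ \cite{BEKT} and \cite[Lemma~5.1]{NNO}.
Our differential inequality is akin to the Riccati and Pr\"ufer arguments of \cite{Kalf,KKLT}.
The contribution of this paper is to combine them so that the general theory is no longer needed.

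The rest is organized as follows.

Section~\ref{sec:EST} lists the hypotheses on the spacetime.

Section~\ref{sec:Dirac} contains the two theorems and their complete proofs.

Section~\ref{sec:SUMM} is a summary.

The appendices, which those proofs do not use, treat the sharpness of the threshold and the
boundary conditions.

\section{Spacetimes of a point nucleus with negative bare mass}\label{sec:EST}

From now on $\hbar=c=m_{\mathrm e}=1$.
The line element is
\[
\dd s^2=-f^2\,\dd t^2+f^{-2}\,\dd r^2+r^2\,\dd\Omega^2,\qquad f(r)=\sqrt{1-2Gm(r)/r},\qquad r>0,
\]
and $\phi(r)$ is the electrostatic potential.
Our hypotheses are those of \cite[Assumptions 3.1 and 3.3]{KTT}.

\begin{asmps}\label{ASS}
\leavevmode
\begin{itemize}
\item $m$ is continuous, $2Gm(r)<r$, and $m(r)\to M>0$ as $r\to\infty$;
\item $r^\alpha m(r)\to-C_\alpha$ as $r\searrow0$, for some $\alpha\geq0$ and $C_\alpha>0$;
\item $\phi$ is $C^1$, and $\phi(r)\sim Ze/r$ as $r\to\infty$;
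\item $\phi(r)\sim C''_\beta+C'_\beta r^{-\beta}$ as $r\searrow0$, for some $\beta\leq1$.
\end{itemize}
\end{asmps}

The RWN spacetime has $\alpha=\beta=1$, $C_\alpha=\frac12Z^2e^2$, and $C'_\beta=Ze$.
The Hoffmann spacetime of Born--Infeld theory, with negative bare mass, has $\alpha=0$ and
$\beta=-1$.

Put $V:=e\phi$ and $\gamma:=\frac{1+\alpha}{2}\geq\frac12$.
The function $f$ is positive and continuous, and tends to $1$ at infinity.
As $r\searrow0$,
\begin{equation}\label{eq:near0}
f\sim\sqrt{2GC_\alpha}\;r^{-\gamma},\qquad V=O(r^{-1}),\qquad\text{and so}\quad V/f^2=O(1).
\end{equation}
All $O$-symbols below refer to the limit $r\searrow0$.

\section{The Dirac Hamiltonian of a hydrogenic ion}\label{sec:Dirac}

The Hamiltonian is a direct sum of radial operators labelled by $k\in\Zset\setminus\{0\}$
\cite{CP,BMB,KTT}.
Each is given by the differential expression
\begin{equation}\label{eq:tau}
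\tau u=\begin{pmatrix}\phantom{-}(f-V)u_1-f^2(u_2'-wu_2)\\[2pt] -(f+V)u_2+f^2(u_1'+wu_1)\end{pmatrix},
\qquad w:=\frac1f\Big(\frac kr-\mu_a\phi'\Big),
\end{equation}
in the Hilbert space $\cH$ with inner product
$\la u,v\ra=\int_0^\infty(\bar u_1v_1+\bar u_2v_2)f^{-2}\,\dd r$.
We fix $k$, and let $K$ be the symmetric operator defined by $\tau$ on
$C_c^\infty((0,\infty);\Cset^2)$.

By definition, $K^*u=v$ means that $f^{-2}\tau u=f^{-2}v$ in the sense of distributions.
In this equation the derivatives have constant coefficients, and the other coefficients are
continuous.
Hence $\cD(K^*)$ consists of the locally absolutely continuous $u\in\cH$ with $\tau u\in\cH$,
and $K^*u=\tau u$.

Since $\tau$ has real coefficients, the following theorem \cite[Section~X.1]{RS} applies to $K$.

\begin{thm}[von Neumann]\label{thm:vN}
Let $K$ be a densely defined symmetric operator that commutes with complex conjugation.
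If $\ker(K^*-i)=\{0\}$, then $K$ is essentially self-adjoint, so that $K^*=\overline K$ is
self-adjoint.
Otherwise $K$ has uncountably many self-adjoint extensions.
\end{thm}

We tell the two cases apart by the flux at the nucleus.

\begin{lemm}\label{lem:flux}
If $u\in\cD(K^*)$, then $\;\Im\la u,K^*u\ra=\lim_{r\searrow0}\Im(\bar u_1u_2)$.
\end{lemm}

\begin{proof}
Let $j=\Im(\bar u_1u_2)$.
By \eqref{eq:tau}, $j'=-f^{-2}\Im(\bar u\cdot\tau u)$, which is integrable on $(0,\infty)$.
So $j$ has limits at both ends, and $j(0)-j(\infty)=\Im\la u,K^*u\ra$.
Since $|j|\leq|u|^2$ is integrable near infinity, $j(\infty)=0$.
\end{proof}

\subsection{Electron without anomalous magnetic moment}

Our first theorem is Theorem~3.6 of \cite{KTT}.

\begin{thm}\label{thm:A}
Let Assumptions~\ref{ASS} hold, and let $\mu_a=0$.
Then for every $k$ the operator $K$ has uncountably many self-adjoint extensions.
\end{thm}

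\begin{proof}
By \eqref{eq:near0} we have $w=O(r^{-1/2})$ and $V/f^2=O(1)$, so we can define
\begin{equation}\label{eq:h}
h:=e^{i\Theta}\begin{pmatrix}e^{-W}\\ ie^{W}\end{pmatrix},\qquad
W(r):=\int_0^rw\,\dd s,\qquad \Theta(r):=\int_0^r\frac{V}{f^2}\,\dd s .
\end{equation}
Then $f^2(h_1'+wh_1)=iVh_1$ and $f^2(h_2'-wh_2)=iVh_2$, and therefore
\[
\tau h=f\begin{pmatrix}h_1\\-h_2\end{pmatrix}+2V\sinh(W)\,e^{i\Theta}\begin{pmatrix}1\\-i\end{pmatrix}.
\]
Since $W=O(r^{1/2})$ and $VW=O(r^{-1/2})=O(f)$, both $h/f$ and $(\tau h)/f$ are bounded near $0$.
Let $\chi$ be a smooth real function, equal to $1$ near $0$ and to $0$ for $r\geq1$.
Then $u=\chi h$ lies in $\cD(K^*)$, and $\bar u_1u_2=i\chi^2$.
Lemma~\ref{lem:flux} gives $\Im\la u,K^*u\ra=1$.
Thus $K^*$ is not self-adjoint, and Theorem~\ref{thm:vN} finishes the proof.
\end{proof}

\begin{rmk}
If $V/f$ is square integrable near $0$, one may even take $\Theta=0$.
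This square integrability is invoked in the proof in \cite{KTT}.
Under Assumptions~\ref{ASS} it fails only for $(\alpha,\beta)=(0,1)$, and the phase serves to
include that case.
\end{rmk}

\subsection{Electron with anomalous magnetic moment}

The operator now contains $\phi'$.
As in \cite[Theorem~3.23]{KTT}, we suppose that
\begin{equation}\label{eq:field}
\phi'(r)=-\beta C'_\beta\,r^{-1-\beta}+O\big(r^{\frac12-\beta}\big).
\end{equation}
When $\beta\geq\gamma$ it is understood, as it is there, that $\mu_aC'_\beta\neq0$, and we set
\[
\mu_*:=\frac{2+\alpha}{1+\alpha}\,\frac{\sqrt{2GC_\alpha}}{|C'_\beta|}.
\]

\begin{thm}\label{thm:B}
Let Assumptions~\ref{ASS} and \eqref{eq:field} hold. Then for every $k$:
\begin{itemize}
\item[(a)] If $\beta<\frac{1+\alpha}{2}$, then $K$ has uncountably many self-adjoint extensions.
\item[(b)] If $\beta>\frac{1+\alpha}{2}$, or if $\beta=\frac{1+\alpha}{2}$ and $|\mu_a|>\mu_*$,
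then $K$ is essentially self-adjoint.
\item[(c)] If $\beta=\frac{1+\alpha}{2}$ and $|\mu_a|=\mu_*$, then $K$ is essentially self-adjoint,
provided that
\begin{equation}\label{eq:Dini}
\int_0^1\big|r^\alpha m(r)+C_\alpha\big|\,\frac{\dd r}{r}<\infty .
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}
In \cite{KTT} case (c) is stated without \eqref{eq:Dini}, but the proof there drops the remainder
of $m$.
Some such condition is needed.
Appendix~\ref{app:crit} shows that (c) is false if \eqref{eq:Dini} is simply omitted, and gives the
necessary and sufficient condition.
It also shows that \eqref{eq:Dini} is automatic in case (c) for the electrovacuum spacetimes of
\cite{KTT}.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) Here $w=O(r^{\gamma-1}+r^{\gamma-\beta-1})$ is integrable near $0$, and
$V=O(1+r^{-\beta})=O(f)$.
So $W=O(1)$ and $VW=O(f)$, and the spinor \eqref{eq:h} works as before.

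(b), (c) By \eqref{eq:near0} and \eqref{eq:field}, as $r\searrow0$ the function $2r|w|$ tends to
$\infty$ if $\beta>\gamma$, and to $(2+\alpha)|\mu_a|/\mu_*$ if $\beta=\gamma$.
In case (b) the limit exceeds $2+\alpha$.
In case (c) the identity $(r^\gamma f)^2=r^{1+\alpha}-2Gr^\alpha m$ and \eqref{eq:field} give
\[
2r|w|=2+\alpha+O\big(|r^\alpha m+C_\alpha|+r^{1/2}\big).
\]
In both cases, then, $q:=2|w|-2|V|/f^2$ is positive on some interval $(0,\delta]$, and there
\begin{equation}\label{eq:q}
\int_r^\delta q\,\dd s\;\geq\;(2+\alpha)\log\frac1r-\text{const}.
\end{equation}

By Theorem~\ref{thm:vN} it suffices to rule out a vector $g$ with $K^*g=ig$ and $\|g\|=1$.
Such a $g$ satisfies
\[
g_1'=-wg_1+\frac{f+V+i}{f^2}\,g_2,\qquad g_2'=wg_2+\frac{f-V-i}{f^2}\,g_1,
\]
and in particular is $C^1$.
Put $N=|g_1|^2+|g_2|^2$ and $D=|g_1|^2-|g_2|^2$.
In $D'$ the terms coming from $f$ and from $i$ in the numerators cancel, which leaves
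\[
D'=-2wN+\frac{4V}{f^2}\Re(\bar g_1g_2),\qquad\text{so}\qquad |D'|\geq qN .
\]
By Lemma~\ref{lem:flux}, $\Im(\bar g_1g_2)\to1$ as $r\searrow0$.
After decreasing $\delta$ we therefore have
\[
N^2=D^2+4|g_1g_2|^2\geq D^2+1\qquad\text{on }(0,\delta].
\]
Hence $y:=\arsinh D$ satisfies $\cosh y\leq N$ and
\[
|y'|=\frac{|D'|}{\cosh y}\geq q>0\qquad\text{on }(0,\delta].
\]
The continuous function $y'$ cannot change sign, so $|y(r)|\geq\int_r^\delta q\,\dd s-|y(\delta)|$.
It follows that
\begin{equation}\label{eq:lower}
N(r)\geq\tfrac12e^{|y(r)|}\geq\tfrac12e^{-|y(\delta)|}\exp\int_r^\delta q\,\dd s .
\end{equation}
By \eqref{eq:q} and \eqref{eq:near0}, $N/f^2$ is at least a positive multiple of $1/r$ near $0$.
This contradicts $g\in\cH$.
\end{proof}

Part (a) covers the Hoffmann spacetime with negative bare mass, for every $\mu_a$.
For the RWN spacetime, parts (b) and (c) give the value $\mu_*=\frac32\sqrt G$ of \cite{BMB}.

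\section{Summary and outlook}\label{sec:SUMM}

We have derived the self-adjointness theorems of \cite{KTT} from the flux at the nucleus.
A negative bare mass makes $f$ diverge, and so turns the flat-space barrier $k/r$ into the
integrable function $k/(rf)$.
The spinor \eqref{eq:h} then belongs to the adjoint domain after a cutoff, and it has unit flux.
An anomalous magnetic moment in a sufficiently singular field restores a barrier $|w|$ of size at
least $(2+\alpha)/(2r)$, up to an integrable error, and this excludes deficiency vectors.

Neither proof uses the Coulomb tail of $\phi$ or any derivative of the metric.
The question raised in \cite{KTT} of which extension, if any, is physically distinguished is not
touched by our argument.

\appendix
\numberwithin{equation}{section}

\section{The critical rate of divergence}\label{app:crit}

Throughout this appendix Assumptions~\ref{ASS} and \eqref{eq:field} hold, with $\beta=\gamma$ and
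$\mu_aC'_\beta\neq0$.
For related criteria for Dirac operators on an interval, obtained from Weyl's theory, see
\cite[Section~5]{NNO}.

\begin{prop}\label{prop:crit}
The operator $K$ is essentially self-adjoint if and only if
\[
I:=\int_0^1\exp\Big(2\int_r^1|w|\,\dd s\Big)\frac{\dd r}{f^2(r)}=\infty .
\]
In particular, it is not essentially self-adjoint if $|\mu_a|<\mu_*$.
\end{prop}

\begin{proof}
The derivation of \eqref{eq:lower} needed only that $q>0$ near $0$, which holds because $r|w|$ has
a positive limit.
Since $q=2|w|+O(1)$, that bound excludes deficiency vectors when $I=\infty$.

Conversely, let $I<\infty$, and let $v$ solve $\tau v=0$ with $v(1)=(1,i)^T$.
The formula for $j'$ in the proof of Lemma~\ref{lem:flux} shows that $\Im(\bar v_1v_2)\equiv1$.
Moreover,
\[
(|v|^2)'=-2w\big(|v_1|^2-|v_2|^2\big)+\frac4f\Re(\bar v_1v_2),
\]
so $|(\log|v|^2)'|\leq2|w|+2/f$.
As $1/f$ is bounded on $(0,1]$, it follows that $\int_0^1|v|^2f^{-2}\,\dd r$ is at most a constant
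times $I$.
Thus $u=\chi v$ lies in $\cD(K^*)$ and $\Im\la u,K^*u\ra=1$, so $K$ is not essentially
self-adjoint.

If $|\mu_a|<\mu_*$, then $2r|w|\leq p$ near $0$ for some $p<2+\alpha$.
The integrand of $I$ is then $O(r^{1+\alpha-p})$, and $I<\infty$.
\end{proof}

\subsection{Condition \eqref{eq:Dini} cannot be omitted}

Take $\phi=Q/r$ with $Q=Ze$, and define $m$ for small $r$ by
\[
\frac1{f(r)}=\frac{r}{\sqrt G\,Q}\Big(1-\frac1{\log(1/r)}\Big).
\]
Then $rm(r)\to-\frac12Q^2$, and $m$ can be continued so that Assumptions~\ref{ASS} hold with
$\alpha=\beta=1$.
For $|\mu_a|=\mu_*=\frac32\sqrt G$ we find
\[
2|w|=\frac3r-\frac{3}{r\log(1/r)}+O(1).
\]
The integrand of $I$ is therefore $O\big(r^{-1}(\log\frac1r)^{-3}\big)$.
So $I<\infty$, and $K$ is not essentially self-adjoint.

\subsection{Electrovacuum spacetimes}

In the family of \cite[Appendix~B]{KTT}, both $m$ and $\phi$ are determined by one $C^2$ function
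$\zeta$, through
\[
m'(r)=r^2\,\zeta\Big(\frac{Q^2}{2r^4}\Big),\qquad
\phi'(r)=-\frac{Q}{r^2}\,\zeta'\Big(\frac{Q^2}{2r^4}\Big).
\]
Hence $(m'/r^2)'=2Q\phi'/r^3$.
Inserting \eqref{eq:field}, where now $\frac12\leq\beta\leq1$, and integrating twice, we obtain
\[
m(r)=-\frac{2QC'_\beta}{3+\beta}\,r^{-\beta}+O(1).
\]
Thus $\alpha=\beta$ and $r^\alpha m+C_\alpha=O(r^\beta)$, so \eqref{eq:Dini} holds.
On these spacetimes, at the critical rate, $K$ is essentially self-adjoint exactly when
$|\mu_a|\geq\mu_*$.

\section{The boundary conditions}\label{app:bc}

The proof in \cite{KTT} also exhibits the extensions, in the manner of \cite{CP}.
For completeness we recover that description.

\begin{prop}
In the situation of Theorem~\ref{thm:A} or of Theorem~\ref{thm:B}(a), every $u\in\cD(K^*)$ has a
limit $u(0)$.
The self-adjoint extensions of $K$ are exactly the restrictions of $K^*$ given by
\[
u_1(0)\sin\theta+u_2(0)\cos\theta=0,\qquad 0\leq\theta<\pi .
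\]
\end{prop}

\begin{proof}
Solving \eqref{eq:tau} for the derivative gives $u'=Au+F$, where $A$ has the entries $\mp w$ and
$(f\pm V)/f^2$, and $|F|=|K^*u|/f^2$.
Both $A$ and $F$ are integrable on $(0,1)$, the latter by the Cauchy--Schwarz inequality.
By Gronwall's inequality $u$ is bounded there, so $u'$ is integrable and $u(0)$ exists.
Polarizing Lemma~\ref{lem:flux} gives
\[
\la u,K^*v\ra-\la K^*u,v\ra=\bar u_1(0)v_2(0)-\bar u_2(0)v_1(0),\qquad u,v\in\cD(K^*).
\]
The map $u\mapsto u(0)$ is onto $\Cset^2$, since it sends $\chi h$ and $\chi\bar h$ to
$(1,\pm i)^T$.
An operator between $K$ and $K^*$ is self-adjoint exactly when its domain is its own annihilator
for this form.
Such domains are the preimages of the lines in $\Cset^2$ on which $\Im(\bar u_1u_2)$ vanishes,
that is, of the lines spanned by a real vector.
\end{proof}

\end{document}
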